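\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\patrascu}{P\v{a}tra\c{s}cu}

\title{A simpler routing technique, with no loss in stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider labeled routing in an undirected graph on $n$ vertices. We give a simple technique in which a message stops once, near its source, to pick up an itinerary made of a constant number of shortcuts. It yields short, self-contained proofs of the two main results of Roditty and Tov [PODC'15], in a stronger form:
\begin{itemize}
\item Weighted graphs admit a $5$-stretch routing scheme with tables of size $\Ot(n^{1/3})$ at every vertex. Their scheme has stretch $5+\eps$ and tables of size $\Ot(\frac1\eps n^{1/3}\log D)$, where $D$ is the normalized diameter. The new bounds match the $5$-stretch distance oracle of Thorup and Zwick.
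\item Unweighted graphs admit a $(2,1)$-stretch routing scheme with tables of size $\Ot(n^{2/3})$ at every vertex. Their scheme has stretch $(2+\eps,1)$ and tables of size $\Ot(\frac1\eps n^{2/3})$. The new bounds match the distance oracle of \patrascu\ and Roditty.
\end{itemize}
Both schemes route deterministically, with $O(\log n)$-bit labels and $O(\log^2 n)$-bit headers.
\end{abstract}

\section{Introduction}

A \emph{distance oracle} and a \emph{compact routing scheme} both give up exact distances in return for small space. An oracle may consult all of its data to answer a query. A routing scheme splits its data among the vertices, and each vertex sees only its own share. We say that either one has \emph{$(\alpha,\beta)$-stretch} if it connects any two vertices at distance $\Delta$ by a walk of length at most $\alpha\Delta+\beta$. We omit $\beta$ when it is $0$.

Thorup and Zwick~\cite{TZ05} constructed, for every fixed $k$, a $(2k-1)$-stretch oracle of size $O(n^{1+1/k})$. For unweighted graphs, \patrascu\ and Roditty~\cite{PR14} added a $(2,1)$-stretch oracle of size $\Ot(n^{5/3})$. It is natural to ask for routing schemes with the same stretch and with the space spread evenly over the vertices.

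The study of compact routing in general graphs goes back to Peleg and Upfal~\cite{PU89}. With tables of size $\Ot(n^{1/k})$, Thorup and Zwick~\cite{TZ01} reached stretch $4k-5$, which matches their oracle for $k=2$ but gives $7$ instead of $5$ for $k=3$. Chechik~\cite{Ch13} lowered the leading coefficient. Abraham and Gavoille~\cite{AG11} reached stretch $(2,1)$ with tables of size $\Ot(n^{3/4})$.

Roditty and Tov~\cite{RT15} came within $\eps$ of both oracles. Their main theorem gives stretch $5+\eps$ with $O(\log n)$-bit labels, tables of size $\Ot(\frac1\eps n^{1/3}\log D)$ and $\Ot(\frac1\eps\log D)$-bit headers, where $D$ is the ratio of the largest distance to the smallest. They also obtained stretch $(2+\eps,1)$ with tables of size $\Ot(\frac1\eps n^{2/3})$.

Recently, Kadria and Roditty~\cite{KR25} obtained stretch $2k-1$ for roundtrips. Chechik, Kadria, Lifshitz and Roditty~\cite{CKLR26} obtained \emph{expected} stretch $2k-1$ with tables of \emph{average} size $\Ot(n^{1/k})$, and improved the worst-case bounds for large $k$. These results do not imply the two theorems of Roditty and Tov, and we know of no other proof of them.

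In this paper we give simpler proofs of both theorems, and the simplification removes $\eps$ and $\log D$ altogether; see Table~\ref{T-results}. The tradeoff for weighted graphs is optimal up to polylogarithmic factors in the table size: stretch $5$ needs tables of $\Omega(n^{1/3})$ bits, and any smaller stretch needs $\Omega(n^{1/2})$ bits~\cite{TZ01,Zi22}. We do not treat the generalizations to other stretch values in~\cite{RT15}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Reference & Graph & Stretch & Table size\\
\hline\hline
Thorup and Zwick~\cite{TZ01} & Weighted & $7$ & $\Ot(n^{1/3})$\\ \hline
Roditty and Tov~\cite{RT15} & Weighted & $5+\eps$ & $\Ot(\frac1\eps n^{1/3}\log D)$\\ \hline
Abraham and Gavoille~\cite{AG11} & Unweighted & $(2,1)$ & $\Ot(n^{3/4})$\\ \hline
Roditty and Tov~\cite{RT15} & Unweighted & $(2+\eps,1)$ & $\Ot(\frac1\eps n^{2/3})$\\
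\hline\hline
{\bf Theorem~\ref{T-five}} & Weighted & $5$ & $\Ot(n^{1/3})$\\ \hline
{\bf Theorem~\ref{T-two}} & Unweighted & $(2,1)$ & $\Ot(n^{2/3})$\\ \hline
\end{tabular}
\caption{Small stretch routing schemes. Table sizes are worst-case bounds.}\label{T-results}
\end{table}

We keep the outline of the $(5+\eps)$-stretch scheme. A message from $u$ to $v$, at distance $\Delta$, travels to a \emph{helper} $h$ near $u$, then to a \emph{center} $w$ near $v$, and then to $v$. The first and last legs have lengths $a,b\le\Delta$. The difficult part of~\cite{RT15} is the middle leg, which is routed with stretch $1+\eps$. For this, each helper stores waypoints at $O(\log(nD))$ distance scales, the message is passed from helper to helper, and a separate argument shows that it converges and bounds the accumulated error.

Our observation is that the middle leg need not be nearly shortest. Compare it with a walk from $h$ back to $u$, on to $v$, and then to $w$. The Thorup--Zwick oracle joins $u$ to $v$ by two shortcuts of total length at most $5\Delta$, which would bound the whole route by $5\Delta+2a+2b$. Now let $t=\max\{a,b\}$. One of $u$ and $v$ knows every vertex at distance less than $t$ from it. From that end, we can cover at least $t$ units of a shortest path \emph{exactly}, with one shortcut and one edge, and use the oracle only for the rest. This saves $4t\ge 2a+2b$, which pays for both detours. The helper does not need to know $u$ or $v$ in advance: it stores the shortest way to reach $w$ in at most six steps.

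This accounting is the new ingredient. Helpers chosen by color are due to Abraham, Gavoille, Malkhi, Nisan and Thorup~\cite{AGMNT08}. From Roditty and Tov we take the assignment of centers to colors, the use of waypoints in the header, the step across the boundary of a vicinity, and the treatment of the last leg. The fact that Thorup--Zwick shortcuts give a better stretch when more hops are allowed underlies the hopsets of Huang and Pettie~\cite{HP17} and of Elkin and Neiman~\cite{EN17}.

Section~\ref{S-prelim} collects the standard tools, Section~\ref{S-technique} describes the technique, and Section~\ref{S-schemes} derives the two schemes. Every tool that we use is proved here, including the known ones.

\section{Preliminaries}\label{S-prelim}

Throughout, $G=(V,E)$ is a connected undirected graph with positive edge weights, $V=\{1,\ldots,n\}$, and $d(u,v)$ denotes distance. We work in the same model as~\cite{RT15}. The edges at each vertex $x$ carry fixed \emph{port} numbers $1,\ldots,\deg(x)$. Preprocessing gives every vertex a table and a label. A vertex that holds a message chooses a port using its table, the label of the destination and the header, and it may rewrite the header.

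Set $q=\lceil n^{1/3}\rceil$ and $\ell=\lceil 3q\ln n\rceil$. We assume that $n\ge\max\{\ell,2\}$. This excludes only finitely many values of $n$, for which full tables can be stored.

Each vertex $u$ orders $V$ by distance from $u$, with ties broken by name. For $S\subseteq V$ with $|S|\ge\ell$, let $N_S(u)$ consist of the first $\ell$ vertices of $S$ in this order. The \emph{vicinity} of $u$ is $N(u)=N_V(u)$, and its \emph{radius} is $r(u)=\max_{x\in N(u)}d(u,x)$. Note that $u\in N(u)$, and that
\begin{equation}\label{E-radius}
d(u,x)<r(u)\quad\Longrightarrow\quad x\in N(u).
\end{equation}
For a nonempty set $A\subseteq V$, let $d(y,A)=\min_{w\in A}d(y,w)$. The \emph{cluster} of $x$ is $C_A(x)=\{y\in V\mid d(x,y)<d(y,A)\}$.

\begin{property}[\cite{ABLP90,TZ05}]\label{P-closed}
Let $x'$ lie on a shortest path from $x$ to $y$. If $y\in N_S(x)$ then $y\in N_S(x')$, and if $y\in C_A(x)$ then $y\in C_A(x')$.
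\end{property}
\begin{proof}
If $z$ precedes $y$ in the order of $x'$, then $d(x,z)\le d(x,x')+d(x',z)\le d(x,y)$. Equality throughout forces $d(x',z)=d(x',y)$, and then $z$ has the smaller name. So $z$ also precedes $y$ in the order of $x$, which gives the first claim. The second follows from $d(x',y)\le d(x,y)$.
\end{proof}

\begin{lemma}[Coloring~\cite{AGMNT08}]\label{L-color}
Every $S\subseteq V$ with $|S|\ge\ell$ can be colored with $q$ colors so that each $N_S(u)$, $u\in V$, contains all the colors. In particular, some subset of $S$ of size at most $|S|/q$ meets every $N_S(u)$.
\end{lemma}
\begin{proof}
A uniformly random coloring fails with probability at most $nq(1-1/q)^\ell\le n^2\cdot n^{-3}<1$. For the subset, take the smallest color class.
\end{proof}

The next lemma is due to Thorup and Zwick, who use repeated sampling. We give a greedy variant of their argument.

\begin{lemma}[Centers~\cite{TZ01}]\label{L-centers}
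There is a set $A\subseteq V$ with $\ell\le|A|=O(n^{2/3}\log n)$ that meets every vicinity and satisfies $|C_A(x)|\le q$ for every $x\in V$.
\end{lemma}
\begin{proof}
Start with the subset that Lemma~\ref{L-color} gives for $S=V$, padded to $\ell$ vertices if it is smaller. Call $x$ \emph{large} if $|C_A(x)|>q$, and let $H_y$ be the set of large vertices $x$ with $y\in C_A(x)$. These sets only shrink as $A$ grows.

While there is a large vertex, let every $y$ mark the $\lceil|H_y|/2\rceil$ members of $H_y$ closest to it. Since $\sum_y|H_y|$ exceeds $q$ times the number of large vertices, some $x$ gets more than $q/2$ marks. Add $x$ to $A$. If $y$ marked $x$, then only members strictly closer to $y$ than $x$ can remain in $H_y$, so $|H_y|$ falls to less than half its value. This happens to each $y$ at most $1+\log_2 n$ times. Hence at most $2n(1+\log_2 n)/q$ vertices are added.
\end{proof}

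Fix such a set $A$ of \emph{centers}, and let $p(v)$ be the first center in the order of $v$. As $A$ meets $N(v)$, we have $p(v)\in N(v)$, and so $d(v,A)=d(v,p(v))\le r(v)$. Fix also a coloring of $V$ as in Lemma~\ref{L-color}. For every vertex $u$ and color $i$, choose a \emph{helper} $h_i(u)\in N(u)$ of color $i$.

\section{A new routing technique}\label{S-technique}

In each of our schemes, a vertex $x$ is given a set $K(x)\supseteq N(x)\cup C_A(x)$ of vertices that it \emph{knows}. These sets will be \emph{closed}: if $y\in K(x)$, then $y\in K(x')$ for every $x'$ on a shortest path from $x$ to $y$.

A pair $x,y$ is a \emph{link} if $y\in K(x)$, or $x\in K(y)$, or $(x,y)$ is an edge of weight $d(x,y)$. The length of the link is $d(x,y)$. A \emph{$j$-chain} is a walk made of at most $j$ links. Let $d_j(x,y)$ be the length of a shortest $j$-chain from $x$ to $y$, or $\infty$ if there is none. Reversing and concatenating chains gives
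\[
d_j(x,y)=d_j(y,x)\qquad\text{and}\qquad d_{i+j}(x,z)\le d_i(x,y)+d_j(y,z).
\]

The technique consists of two lemmas. The first says that a chain has a short description that a message can follow. Its proof is the heavy-child method for routing in trees~\cite{FG01,TZ01}.

\begin{lemma}\label{L-follow}
Storing $O(|K(x)|\log n)$ bits at each vertex $x$ suffices for the following.
\begin{enumerate}
\item[(a)] If $y\in K(x)$, the name of $y$ guides a message from $x$ to $y$ on a shortest path.
\item[(b)] Every $j$-chain has an $O(j\log^2 n)$-bit \emph{itinerary}, which guides a message from its first vertex to its last on a walk of the same length as the chain.
\item[(c)] For every $v$, an $O(\log n)$-bit string $\sigma(v)$ guides a message from $p(v)$ to $v$ on a shortest path.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $y$. Every $x\ne y$ that knows $y$ takes as its parent the next vertex on a shortest path to $y$. The parent knows $y$ too and is strictly closer to $y$. Thus the vertices that know $y$ form a shortest path tree $T(y)$ rooted at $y$. For each $y\in K(x)$, the vertex $x$ stores the name $y$ and two ports in $T(y)$, when they exist: the port to its parent, and the port to its \emph{heavy} child, a child with the largest subtree.

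For (a), follow the parent ports of $T(y)$.

For (b), the itinerary has one instruction per link, tagged with its type, and each instruction is deleted once it has been carried out. Consider a link from $x$ to $y$. If it is an edge, the instruction is its port. If $y\in K(x)$, use (a). If $x\in K(y)$, the message descends from the root of $T(x)$ to $y$. The instruction names $x$ and $y$, and lists the upper endpoint and the port of every edge of this descent that leads to a non-heavy child. Each such edge at least halves the size of the subtree, so the list has at most $\log_2 n$ entries. Until $y$ is reached, a listed vertex uses its listed port, and any other vertex uses its heavy port in $T(x)$.

For (c), nothing is needed if $v=p(v)$. Otherwise, let $z$ follow $p(v)$ on a shortest path to $v$. Then $d(z,v)<d(v,A)$, so $v\in C_A(z)\subseteq K(z)$. Let $\sigma(v)$ consist of the port from $p(v)$ to $z$ and the name of $v$, and use (a) from $z$ onwards.
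\end{proof}

The second lemma says that two links cover the beginning of any shortest path, up to the radius of its first vertex, at no extra cost.

\begin{lemma}\label{L-step}
Let $P$ be a shortest path from $u$ to $v$, let $0\le t\le\min\{r(u),d(u,v)\}$, and let $x$ be the first vertex of $P$ with $d(u,x)\ge t$. Then $d_2(u,x)=d(u,x)$.
\end{lemma}
\begin{proof}
This is trivial if $x=u$. Otherwise the predecessor $x'$ of $x$ on $P$ has $d(u,x')<t\le r(u)$, so $x'\in N(u)$ by~\eqref{E-radius}. Hence $u,x',x$ is a $2$-chain of length $d(u,x)$.
\end{proof}

\section{Applications to routing with small stretch}\label{S-schemes}

We begin with the main result, the $5$-stretch scheme, and then apply the same idea to unweighted graphs. In both schemes the header records which leg of the route is in progress and the instructions that remain.

\paragraph{Stretch $5$.}
By Lemma~\ref{L-color}, there is a set $A'\subseteq A$ of size at most $|A|/q$ that meets every $N_A(x)$. Let
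\[
K(x)=N(x)\cup C_A(x)\cup N_A(x)\cup A'.
\]
These sets are closed by Property~\ref{P-closed}, and $|K(x)|\le 2\ell+q+|A|/q=O(n^{1/3}\log n)$.

Part (a) of the next lemma is the query argument of Thorup and Zwick~\cite{TZ05} for $k=3$. Part (b) is the saving that pays for the detours.

\begin{lemma}\label{L-five}
Let $u,v\in V$ and $\Delta=d(u,v)$.
\begin{enumerate}
\item[(a)] $d_2(u,v)\le 5\Delta$.
\item[(b)] If $0\le t\le\Delta$ and $t\le\max\{r(u),r(v)\}$, then $d_4(u,v)\le 5\Delta-4t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $v\in N(u)$, then $u,v$ is a link. Otherwise $d(u,p(u))\le r(u)\le\Delta$, and so $d(v,p(u))\le2\Delta$. If $p(u)\in N_A(v)$, then $u,p(u),v$ is a chain of length at most $3\Delta$. If not, any $c\in A'\cap N_A(v)$ has $d(v,c)\le d(v,p(u))\le2\Delta$, and hence $d(u,c)\le3\Delta$. Every vertex knows $c$, so $u,c,v$ is a chain of length at most $5\Delta$.

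(b) By symmetry, assume that $t\le r(u)$. Take $x$ from Lemma~\ref{L-step} and apply (a) to $x$ and $v$:
\[
d_4(u,v)\le d_2(u,x)+d_2(x,v)\le d(u,x)+5\bigl(\Delta-d(u,x)\bigr)\le5\Delta-4t.\qedhere
\]
\end{proof}

\begin{theorem}\label{T-five}
Every connected undirected graph with positive edge weights has a $5$-stretch routing scheme with $O(\log n)$-bit labels, $O(\log^2 n)$-bit headers, and a table of $O(n^{1/3}\log^3 n)$ bits at each vertex.
\end{theorem}
\begin{proof}
$\;$\\
{\bf Preprocessing:} Split $A$ into groups $W_1,\ldots,W_q$ of at most $\lceil|A|/q\rceil=O(n^{1/3}\log n)$ centers each. Every vertex stores the data of Lemma~\ref{L-follow} and the names of its $q$ helpers. A vertex $h$ of color $i$ also stores, for each $w\in W_i$, the itinerary of a shortest $6$-chain from $h$ to $w$. Such a chain exists by Lemma~\ref{L-five}(a). The table has $O(n^{1/3}\log^3 n)$ bits in total. The label of $v$ consists of $v$, $p(v)$, $\sigma(v)$ and the index $i$ with $p(v)\in W_i$.

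{\bf Routing:} Let $u$ be the source and $v$ the destination. If $v\in K(u)$, the message takes a shortest path by Lemma~\ref{L-follow}(a). Otherwise, read $w=p(v)$ and $i$ from the label of $v$. The message goes on a shortest path to $h=h_i(u)\in N(u)$, follows the itinerary that $h$ stores for $w$, and then uses $\sigma(v)$ to reach $v$. The header holds at most one itinerary, so it has $O(\log^2 n)$ bits.

To bound the length of this route, put $\Delta=d(u,v)$, $a=d(u,h)$, $b=d(v,w)$ and $t=\max\{a,b\}$. Since $v\notin N(u)$, we have $a\le r(u)\le\Delta$. Since $v\notin C_A(u)$, we have $b\le\Delta$. Also $b\le r(v)$, so Lemma~\ref{L-five}(b) applies to $t$. The pairs $h,u$ and $v,w$ are links, so $d_6(h,w)\le a+d_4(u,v)+b$. The route therefore has length
\[
a+d_6(h,w)+b\;\le\;2a+2b+d_4(u,v)\;\le\;4t+(5\Delta-4t)\;=\;5\Delta.\qedhere
\]
\end{proof}

Theorem~\ref{T-five} implies the $(5+\eps)$-stretch theorem of~\cite{RT15} for all $\eps$ and $D$ at once.

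\paragraph{Stretch $(2,1)$.}
Now let $G$ be unweighted. The larger tables allow every vertex to know all the centers, so we redefine
\[
K(x)=N(x)\cup C_A(x)\cup A.
\]
These sets are again closed, and $|K(x)|=O(n^{2/3}\log n)$. Links and chains now refer to them. In place of Lemma~\ref{L-five}(a) we use the argument behind the oracle of \patrascu\ and Roditty~\cite{PR14}.

\begin{lemma}\label{L-two}
For all $x,y\in V$, $d_3(x,y)\le2d(x,y)$.
\end{lemma}
\begin{proof}
Let $\delta=d(x,y)$, which we may assume is positive. If $d(x,A)\le\delta/2$, then $x,p(x),y$ is a chain of length at most $\delta+2d(x,A)\le2\delta$. The case $d(y,A)\le\delta/2$ is symmetric. Otherwise both $r(x)$ and $r(y)$ exceed $\delta/2$. A shortest path from $x$ to $y$ has an edge $(x',y')$ with $d(x,x')\le\delta/2$ and $d(y',y)\le\delta/2$. By~\eqref{E-radius}, $x,x',y',y$ is a chain of length $\delta$.
\end{proof}

\begin{theorem}\label{T-two}
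Every connected unweighted undirected graph has a $(2,1)$-stretch routing scheme with $O(\log n)$-bit labels, $O(\log^2 n)$-bit headers, and a table of $O(n^{2/3}\log^2 n)$ bits at each vertex.
\end{theorem}
\begin{proof}
$\;$\\
{\bf Preprocessing:} Split $V$ into groups $W_1,\ldots,W_q$ of at most $\lceil n/q\rceil$ vertices each. Every vertex stores the data of Lemma~\ref{L-follow}, and its $q$ helpers together with their distances from it. A vertex $h$ of color $i$ also stores, for each $v\in W_i$, the itinerary of a shortest $8$-chain from $h$ to $v$. Such a chain exists by Lemma~\ref{L-two}.

Call $v$ \emph{close} to $u$ if some shortest path from $u$ to $v$ contains a vertex $z\in N(u)$ with $v\in C_A(z)\cup\{z\}$. At most $\ell(q+1)$ vertices are close to $u$, and $u$ stores each of them with one such $z$. The table has $O(n^{2/3}\log^2 n)$ bits in total. The label of $v$ consists of $v$, $p(v)$, $\sigma(v)$, $d(v,A)$ and the index $i$ with $v\in W_i$.

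{\bf Routing:} Let $u$ be the source, $v$ the destination and $\Delta=d(u,v)$. If $v$ is close to $u$, two uses of Lemma~\ref{L-follow}(a) take the message through $z$ to $v$ on a shortest path.

Suppose that $v$ is not close to $u$. Let $h=h_i(u)$, where $v\in W_i$, and put $a=d(u,h)$ and $b=d(v,A)$. The source knows both numbers. As $v\notin N(u)$, we have $a\le r(u)\le\Delta$. Fix a shortest path $P$ from $u$ to $v$, and let $z$ be its vertex at distance $\max\{a-1,0\}$ from $u$. Then $z\in N(u)$, so $v\notin C_A(z)$, and $b\le d(z,v)\le\Delta-a+1$. Thus
\[
a+b\le\Delta+1.
\]

If $b\le a$, the message goes to $p(v)\in K(u)$ and then uses $\sigma(v)$. The route has length at most $\Delta+2b\le\Delta+a+b\le2\Delta+1$.

If $a<b$, the message goes to $h$ and follows the itinerary that $h$ stores for $v$. In this case $2a\le a+b-1\le\Delta$. Let $x$ and $y$ be the vertices of $P$ at distance $a$ from $u$ and from $v$, respectively, so that $d(x,y)=\Delta-2a$. Since $a\le r(u)$ and $a<b\le r(v)$, Lemma~\ref{L-step} gives $d_2(u,x)=d_2(y,v)=a$. With Lemma~\ref{L-two},
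\[
d_8(h,v)\le d_1(h,u)+d_2(u,x)+d_3(x,y)+d_2(y,v)\le a+a+2(\Delta-2a)+a=2\Delta-a.
\]
The route has length $a+d_8(h,v)\le2\Delta$. In every case the header holds at most one itinerary, so it has $O(\log^2 n)$ bits.
\end{proof}

\end{document}
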